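\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\epsilon}

\title{\Large Exact Spectrum of a Hydrogen-like Atom\\ in a Lorentz Gauge Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\textbf{Abstract:} The levels of a hydrogen-like atom coupled to a constant axial component $C_0$ of a Lorentz gauge (or torsion) field are determined to all orders in $C_0$ and $Z\alpha$, for both the Dirac and the generalized Pauli equation. A hidden parity divides the states of given angular momentum into two classes, each quantized by the zeros of an explicit infinite product of $2\times2$ matrices.

All degeneracies between the two classes are located and counted. The fourth-order shift of every level is given in closed form, and the linear splitting due to the spatial components $C_i$ is found at arbitrary $C_0$. For strong fields the Dirac spectrum becomes periodic in $\ln C_0$, and levels descend through the mass gap for every nuclear charge $0<Z\alpha<1$.

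\medskip\noindent\emph{PACS}: 03.65.Ge; 03.65.Pm; 04.50.-h; 11.30.Cp
\end{abstract}

\section{Axial Fields and Atomic Levels}
In the Lorentz gauge theory of Carlevaro, Lecian and Montani \cite{clm,clm2}, a spinor couples to the gauge connection through an axial vector $(C_0,\mathbf C)$. The same coupling describes axial torsion \cite{shapiro} and the CPT-odd coefficient $b_\mu$ of Lorentz-violating electrodynamics. We take this vector to be constant and write $b=C_0$, $a=Z\alpha$, $\hbar=c=1$. In the field of a point nucleus, the large and small components obey
\begin{equation}\label{dirac}
\big(E-m+\tfrac ar-\bs\sigma\cdot\mathbf C\big)\chi=(\bs\sigma\cdot\mathbf p+b)\phi\;,\qquad
\big(E+m+\tfrac ar-\bs\sigma\cdot\mathbf C\big)\phi=(\bs\sigma\cdot\mathbf p+b)\chi\;.
\end{equation}
At low energy $2m\phi=(\bs\sigma\cdot\mathbf p+b)\chi$. Measuring $E$ from $m$, one obtains the generalized Pauli equation
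\begin{equation}\label{pauli}
E\chi=\Big[\tfrac1{2m}(\bs\sigma\cdot\mathbf p+b)^2-\tfrac ar+\bs\sigma\cdot\mathbf C\Big]\chi\;.
\end{equation}
This equation is the main result of \cite{clm}, where it is not solved. (The factor $1/2m$ printed there in front of $\bs\sigma\cdot\mathbf C$ does not arise when $\phi$ is eliminated.)

The spectrum has been studied by perturbation theory. First-order shifts are discussed in \cite{clm2,ferreira,yoder}. The strongest result we know is due to Kharlanov and Zhukovsky \cite{kz}, who solve \eqref{dirac} with $\mathbf C=0$ through order $b^2$ and find a quadratic splitting. For the planar Rashba analogue of \eqref{pauli}, Grimaldi \cite{grimaldi} derives coupled Laguerre recursions and solves them numerically. The logarithmic growth of the binding in that model is discussed in \cite{chaplik,grimaldi}.

Here we solve \eqref{dirac} and \eqref{pauli} at $\mathbf C=0$ with no expansion in $b$ or $a$. The outcome is the quantization condition \eqref{quant}, which extends the Sommerfeld formula. We then derive the degeneracy rule \eqref{cross}, the fourth-order shift \eqref{fourth} and the strong-field law \eqref{strong}. The vector $\mathbf C$ is treated only to first order, in \eqref{zeeman}.

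Several tools are borrowed. Laguerre expansions of the ordinary Dirac--Coulomb problem appear in \cite{alhaidari}, and the Laplace transformation to a Fuchsian system is classical \cite{bjl}. Quantizing each parity class by an analyticity condition follows Braak's solution of the Rabi model \cite{braak}, a strategy applied to a different Dirac problem in \cite{zarrinkamar}. Our degeneracies are analogues of the points found by Judd and counted by Ku\'s in the Rabi model \cite{judd,kus}.

\section{Hidden Parity and the Quantization Condition}
We set $\mathbf C=0$ and take $b>0$, since space inversion reverses the sign of $b$. For \eqref{dirac} we assume $0<a<1$ and use the distinguished self-adjoint Coulomb operator \cite{thaller}, of which the axial term is a bounded perturbation. A \emph{level} is an eigenvalue outside the continuum, so that $|E|<m$ for \eqref{dirac} and $E<0$ for \eqref{pauli}. We fix $j$ and $m_j$ and put $k=j+\frac12$. The two equations are treated together by means of the parameters
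\begin{equation}\label{par}
\begin{array}{l|ccccc}
 &\lambda&\mu&\nu&\gamma&c\\ \hline
\text{Dirac}&\sqrt{m^2-E^2}&am/\lambda&aE/\lambda&\sqrt{k^2-a^2}&(m+E)/\lambda\\
\text{Pauli}&\sqrt{-2mE}&am/\lambda&am/\lambda&k&2m/\lambda
\end{array}
\end{equation}
In both cases $\gamma^2=k^2+\nu^2-\mu^2$, and $\nu$ increases with $E$. We also define
\[
s=\sqrt{\lambda^2+b^2}\;,\qquad \rho=\frac b{s+\lambda}\;,\qquad q=\rho^2=\frac{s-\lambda}{s+\lambda}<1\;.
\]

Let $\Omega$ be the spinor harmonic with orbital momentum $j-\frac12$. We expand $\chi$ and $\phi$ on $\Omega/r$ and $-i\bs\sigma\cdot\hat{\mathbf r}\,\Omega/r$, and keep the same letters for the two-component radial functions. Then $\bs\sigma\cdot\mathbf L+1=kS$ and $\bs\sigma\cdot\mathbf p=J\,d/dr-kT/r$, where
\[
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
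\]
With $\eta=-cJ\phi$, both problems become
\begin{equation}\label{radial}
\chi'=\Big(bJ+\frac{kS}r\Big)\chi+\Big(\lambda+\frac{\mu-\nu}r\Big)\eta\;,\qquad
\eta'=\Big(bJ-\frac{kS}r\Big)\eta+\Big(\lambda-\frac{\mu+\nu}r\Big)\chi\;.
\end{equation}
The vector $\psi=(\chi+\eta,\,\chi-\eta)$ therefore satisfies
\begin{equation}\label{AB}
\psi'=\Big(A+\frac Br\Big)\psi\;,\qquad
A=\begin{pmatrix}\lambda+bJ&0\\0&-\lambda+bJ\end{pmatrix},\qquad
B=\begin{pmatrix}-\nu&kS-\mu\\kS+\mu&\nu\end{pmatrix}.
\end{equation}
Since $B^2=\gamma^2$, the matrix $G=\gamma+B$ has a two-dimensional range $V$, on which it equals $2\gamma$. If $Se_\pm=\pm e_\pm$, a basis of $V$ is $\omega_\pm\otimes e_\pm$, with
\begin{equation}\label{omega}
\omega_+=(\gamma-\nu,\;k+\mu)\;,\qquad \omega_-=(k+\mu,\;-\gamma-\nu)\;.
\end{equation}
The solutions admissible at the origin are $\psi=r^\gamma(v+O(r))$ with $v\in V$. We call them regular. A bound state is a regular solution in $L^2(0,\infty)$.

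\paragraph{The Laplace Transform}\quad Equation \eqref{AB} gives $|\psi|'\le(\lambda+\|B\|/r)|\psi|$. For a regular solution, $\Psi(t)=\int_0^\infty e^{-tr}r^\gamma\psi\,dr$ thus converges when $\operatorname{Re}t>\lambda$. Integration by parts shows that
\[
w\equiv(t-A)\Psi=G\int_0^\infty e^{-tr}r^{\gamma-1}\psi\,dr\;,
\]
and hence
\begin{equation}\label{fuchs}
w\in V\;,\qquad \frac{dw}{dt}=-G\,(t-A)^{-1}w\;.
\end{equation}
The map $\psi\mapsto w$ is injective between two-dimensional solution spaces, so it is bijective. As $s>\lambda$, regular solutions are labelled by $w(s)\in V$. We say that $\psi$ is of \emph{class} $\eps=\pm$ when $w(s)$ is proportional to $\omega_\eps\otimes e_\eps$.

We now put $t=s(1+z)/(1-z)$ and $\Psi=(1-z)^{2\gamma+1}\Phi(z)$. By the generating function of the Laguerre polynomials, the Taylor coefficients of $\Phi$ are
\[
\Phi_l=\int_0^\infty\mathcal L_l\,\psi\,dr\;,\qquad \mathcal L_l(r)=r^\gamma e^{-sr}L_l^{(2\gamma)}(2sr)\;.
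\]
The $\mathcal L_l$ form an orthogonal basis of $L^2(0,\infty)$, with $\|\mathcal L_l\|^2=\Gamma(l+2\gamma+1)/[\,l!\,(2s)^{2\gamma+1}]$.

We have $w=(1-z)^{2\gamma}u$, where $u=[s-A+z(s+A)]\Phi$. Equation \eqref{fuchs} and $2\gamma u=Gu$ give $(1-z)u'=G(u-2s\Phi)$, that is, $u'=-G(s+A)\Phi$. In terms of $\Lambda_l=(A-s)\Phi_l$, this reads
\begin{equation}\label{block}
\Lambda_l=\Big(1+\frac Gl\Big)(A+s)(A-s)^{-1}\Lambda_{l-1}\;,\qquad \Lambda_0=-w(s)\;.
\end{equation}
The choice $s^2=\lambda^2+b^2$ is the key step. Using $J^2=-1$, one checks that for this value
\begin{equation}\label{cayley}
(A+s)(A-s)^{-1}=\frac1\rho\begin{pmatrix}1&0\\0&q\end{pmatrix}\otimes J^{-1}\;.
\end{equation}
This matrix anticommutes with $S$, whereas $G$ commutes with $S$. The recursion therefore conserves $(-1)^lS$. This is the hidden parity, which survives although $b$ violates space inversion.

For a solution of class $\eps$ we obtain $\Lambda_l=\rho^{-l}\,(x_l,y_l)\otimes J^{-l}e_\eps$. Here $(x_0,y_0)=\omega_\eps$ and, with $\kappa_l=\eps(-1)^lk$,
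\begin{equation}\label{rec}
\begin{pmatrix}x_l\\y_l\end{pmatrix}=\frac1l
\begin{pmatrix}l+\gamma-\nu&q\,(\kappa_l-\mu)\\ \kappa_l+\mu&q\,(l+\gamma+\nu)\end{pmatrix}
\begin{pmatrix}x_{l-1}\\y_{l-1}\end{pmatrix}.
\end{equation}

\paragraph{The Exact Spectrum}\quad The large-$l$ behaviour of \eqref{rec} follows from a Levinson-type argument (cf.\ \cite{benzaid}). We fix $l_0>|\gamma-\nu|+1$ and put $P_l=\prod_{l_0<i\le l}[1+(\gamma-\nu)/i]$, so that $l^{\nu-\gamma}P_l$ has a finite non-zero limit. The substitution $x_l=P_l\tilde x_l$, $y_l=P_l\tilde y_l/l$ gives
\[
\tilde x_l=\tilde x_{l-1}+O(l^{-2})\,\tilde y_{l-1}\;,\qquad
\tilde y_l=O(1)\,\tilde x_{l-1}+\big(q+O(l^{-1})\big)\tilde y_{l-1}\;.
\]
For a small fixed $\theta>0$, the quantity $\max(|\tilde x_l|,\theta|\tilde y_l|)$ grows at most by a factor $1+O(l^{-2})$ per step. It is therefore bounded, and $\tilde x_l$ converges. These estimates are locally uniform for complex parameters with $|q|<1$. Hence
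\begin{equation}\label{F}
F_\eps=\lim_{l\to\infty}l^{\nu-\gamma}x_l
\end{equation}
exists and is analytic in $E$ and $q$.

If $\psi\in L^2$, then $\Psi$ is holomorphic for $\operatorname{Re}t>0$, and so $\Phi$ is holomorphic for $|z|<1$. This forces $F_\eps=0$, since otherwise $\Lambda_l$ grows like $\rho^{-l}l^{\gamma-\nu}$.

Conversely, suppose that $F_\eps=0$ and let $M_l=\sup_{i\ge l}|\tilde y_i|$. Summing the first equation from infinity gives $\tilde x_l=O(M_l/l)$. The second then gives $M_l\le(q+O(l^{-1}))M_{l-1}$. Since $q<\rho$, the $\Lambda_l$ decay exponentially, and
\begin{equation}\label{eigen}
\sum_{l\ge0}\frac{\mathcal L_l(r)}{\|\mathcal L_l\|^2}\,(A-s)^{-1}\Lambda_l
\end{equation}
converges in $L^2$. Its transform has the same Taylor series at $t=s$ as $\Psi$, so it equals $\psi$.

Finally, the vectors $\Lambda_l$ of the two classes are orthogonal for every $l$, so their growing parts cannot cancel. We have proved the following.

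\medskip\noindent\emph{For every $b>0$, the levels with given $j$ and $m_j$ are exactly the roots of}
\begin{equation}\label{quant}
\boxed{\;F_+(E)=0\qquad\text{or}\qquad F_-(E)=0\;}
\end{equation}
\emph{with $F_\pm$ defined by \eqref{omega}, \eqref{rec} and \eqref{F}. Each equation that holds contributes exactly one state, given by \eqref{eigen}.}\medskip

At $q=0$ the product is elementary: $F_+=1/\Gamma(\gamma-\nu)$ and $F_-=(k+\mu)/\Gamma(1+\gamma-\nu)$. The roots are $\nu=n+\gamma$, simple for $n=0$ and shared by both classes for $n\ge1$. These are the Sommerfeld (or Bohr) energies. We denote them by $E_n$, and the corresponding parameters by $\lambda_n$ and $\mu_n$.

\section{Degeneracies at Finite Field}
We next determine when the two equations \eqref{quant} hold together. We use a basis in which $J=\operatorname{diag}(i,-i)$ and $S$ exchanges the two vectors. Then $A$ is diagonal, with entries $t_{1,2}=\lambda\pm ib$ and $t_{3,4}=-\lambda\pm ib$, and \eqref{fuchs} becomes
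\begin{equation}\label{G}
\frac{dw}{dt}=-\sum_{i=1}^4\frac{G\,\Pi_i}{t-t_i}\,w\;,\qquad
G=\begin{pmatrix}\gamma-\nu&0&-\mu&k\\0&\gamma-\nu&k&-\mu\\ \mu&k&\gamma+\nu&0\\ k&\mu&0&\gamma+\nu\end{pmatrix},
\end{equation}
where $\Pi_i$ is the $i$-th coordinate projection.

If $w$ is holomorphic at $t_i$, then $w_i(t_i)=0$, because no column of $G$ vanishes; so $\Psi$ is holomorphic there too. By the previous section, $\psi$ is therefore a bound state exactly when $w$ is holomorphic at $t_1$ and $t_2$. These points are exchanged by complex conjugation, and $A,B$ are real in the original basis. A level is thus double exactly when all solutions in $V$ are holomorphic at $t_1$.

The exponents at $t_1$ are $0$ and $\nu-\gamma$, and the Wronskian behaves as $(t-t_1)^{\nu-\gamma}$. A double level requires $\nu-\gamma=n$ to be a non-negative integer, so it lies at an unperturbed energy $E_n$. The case $n=0$ is impossible. There the Wronskian is non-zero at $t_1$, while all holomorphic solutions take values at $t_1$ in the line $V\cap\{w_1=0\}$.

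For $n\ge1$ the solution with exponent $n$ is holomorphic. It remains to decide whether the solution with exponent $0$ contains a logarithm. We introduce
\[
\zeta=\frac{(t-t_1)(t_2-t_3)}{(t-t_3)(t_2-t_1)}\;,\qquad W=(t-t_3)^{2\gamma}w\;,\qquad X=\frac{b^2}{s^2}\;.
\]
The points $t_1,t_2,t_3,t_4$ go to $0,1,\infty,1/X$. Since $\sum_iG\Pi_i=2\gamma$ on $V$, we get
\[
\frac{dW}{d\zeta}=-G\Big[\frac{\Pi_1}\zeta+\frac{\Pi_2}{\zeta-1}+\frac{\Pi_4}{\zeta-1/X}\Big]W\;.
\]
We insert $W_1=\sum d_l\zeta^l$, $W_2=(1-\zeta)\sum f_l\zeta^l$ and $W_4=(1-X\zeta)\sum g_l\zeta^l$. The initial value is the second column of $G$, so $d_0=0$, $f_0=-n$ and $g_0=\mu$. The coefficients obey
\begin{gather*}
(l-n)\,d_l=kXg_{l-1}\;,\qquad lf_l=(l-n)f_{l-1}-\mu Xg_{l-1}\;,\\
lg_l=-kd_l+\mu f_{l-1}+(l+n+2\gamma)Xg_{l-1}\;.
\end{gather*}
The only obstruction occurs at $l=n$, and it is absent exactly when $g_{n-1}=0$. For $l<n$ we put
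\[
p_l=\frac{l!\,g_l}\mu\;,\qquad h_l=l+n+2\gamma+\frac{k^2}{n-l}=\frac{\mu^2-l(l+2\gamma)}{n-l}\;,
\]
where we used $\mu^2=k^2+n(n+2\gamma)$. Eliminating $d_l$ and $f_l$ leaves
\begin{equation}\label{poly}
p_0=1\;,\qquad p_{l+1}=\big(h_{l+1}X-n+l\big)\,p_l-l(l+2\gamma)X\,p_{l-1}\qquad(0\le l\le n-2)\;.
\end{equation}

The polynomial $p_l(X)$ has degree $l$, a positive leading coefficient, and sign $(-1)^l$ at $X=0$. At a positive zero of $p_l$, the values of $p_{l+1}$ and $p_{l-1}$ have opposite signs. By induction, $p_l$ has $l$ simple positive zeros, which separate those of $p_{l+1}$.

None of these zeros lies in $X\ge1$. In that range $p_1=h_1X-n>(1+2\gamma)X$. Moreover, $p_l/p_{l-1}>(l+2\gamma)X$ implies $p_{l+1}/p_l>h_{l+1}X-n>(l+1+2\gamma)X$, so every $p_l$ is positive. Since $b\mapsto X$ maps $(0,\infty)$ bijectively onto $(0,1)$ at fixed energy, the count is complete.

\medskip\noindent\emph{For $b>0$, a level with given $j$ and $m_j$ is double if and only if}
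\begin{equation}\label{cross}
E=E_n\quad(n\ge2)\qquad\text{and}\qquad p_{n-1}\Big(\frac{b^2}{b^2+\lambda_n^2}\Big)=0\;.
\end{equation}
\emph{For each $n$ this happens at exactly $n-1$ values of $b$.}\medskip

For example, $n=2$ gives $b^2=2\lambda_2^2/(k^2+2\gamma+1)$. In the Pauli case with $j=\frac12$, the Bohr energy $-ma^2/18$ is thus a double level again at $b=ma/(3\sqrt2)$.

\section{Weak and Strong Gauge Fields}
\paragraph{The Weak-Field Expansion}\quad The zeros of $F_\eps$ are simple at $b=0$, so each level is a convergent power series in $b^2$. We consider the level of class $\eps$ that starts at $E_n$, and write
\[
N=n+\gamma\;,\qquad\kappa=\kappa_n=\pm k\;,\qquad\delta=\nu-N=O(q)\;,\qquad\mu_\pm=\mu\pm\kappa\;.
\]
For $n=0$ only $\kappa=k$ occurs.

For $l\ge n$ and small $q$, the limit \eqref{F} is a non-zero multiple of $x_l+U_ly_l$, where $U_l=O(q)$ does not depend on $(x_l,y_l)$. For $l\le n$ we set $R_l=qy_{l-1}/x_{l-1}$, with $R_0=0$. From \eqref{omega} and \eqref{rec},
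\[
U_{l-1}=q\,\frac{\kappa_l-\mu+(l+\gamma+\nu)U_l}{l+\gamma-\nu+(\kappa_l+\mu)U_l}\;,\qquad
R_{l+1}=q\,\frac{\kappa_l+\mu+(l+\gamma+\nu)R_l}{l+\gamma-\nu+(\kappa_l-\mu)R_l}\;.
\]
The condition $x_n+U_ny_n=0$ becomes
\begin{equation}\label{riccati}
\delta=\mu_+U_n-\mu_-R_n+(2N+\delta)\,U_nR_n\;.
\end{equation}
To leading order $U_{n+1}=-q\mu_-/2$ and, for $n\ge2$, $R_{n-1}=-q\mu_+/2$. Up to $O(q^3)$, it follows that
\begin{align*}
\mu_+U_n&=-q\mu_+^2\big(1+\delta+\tfrac12q\mu_-^2\big)-q^2\mu_+\mu_-\big(N+\tfrac12\big)\;,\\
-\mu_-R_n&=q\mu_-^2\big(1-\delta+\tfrac12q\mu_+^2\big)-q^2\mu_+\mu_-\big(N-\tfrac12\big)\;,\\
(2N+\delta)\,U_nR_n&=2Nq^2\mu_+\mu_-\;.
\end{align*}
These formulas also hold for $n=1$, where $\mu_+\mu_-=2N-1+O(q)$, and for $n=0$, where $\mu_-=O(q)$. Their sum gives $\delta=-4\kappa\mu q-2(\mu^2+k^2)q\delta+O(q^3)$. Inserting $q=b^2/4\lambda^2-b^4/8\lambda^4+O(b^6)$, we find
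\[
\delta=-\frac{\kappa\mu b^2}{\lambda^2}\Big[1-\frac{(1+k^2+\mu^2)\,b^2}{2\lambda^2}\Big]+O(b^6)\;,
\]
with $\mu$ and $\lambda$ taken at the perturbed energy.

For both rows of \eqref{par}, the derivatives of $\nu(E)$ satisfy $\nu'=m\mu/\lambda^2$ and $\nu''/\nu'=3m\nu/(\mu\lambda^2)$. Expanding $\delta=\nu(E)-\nu(E_n)$ about $E$ then yields
\begin{equation}\label{fourth}
E=E_n-\frac{\kappa b^2}m+\frac{\mu_n^2\,b^4}{2a^2m^3}\Big[\kappa\,(1+k^2+\mu_n^2)+\frac{3k^2N}{\mu_n}\Big]+O(b^6)\;.
\end{equation}
Here $\mu_n=\sqrt{N^2+a^2}$ for the Dirac equation and $\mu_n=N$ for the Pauli equation. The quadratic term is the splitting found in \cite{kz}. The quartic term goes beyond it and is exact in $Z\alpha$, and \eqref{riccati} generates all higher orders. For the Dirac ground state,
\[
E=m\gamma-\frac{b^2}m+\frac{3(1+\gamma)\,b^4}{2a^2m^3}+O(b^6)\;.
\]
At fixed $j$ and large $N$, the ratio of the quartic to the quadratic term is about $N^4b^2/(2m^2a^2)$. The second-order theory is therefore not uniform over Rydberg states.

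\paragraph{The Zeeman-like Splitting}\quad We restore $\mathbf C$ to first order, at any $b>0$, for a level whose eigenspace is a single multiplet $j$. Let $\bs\Sigma$ denote $\bs\sigma$ acting on both $\chi$ and $\phi$. By the projection theorem, with the quantization axis along $\mathbf C$, the shift is
\[
\Delta E=\frac{|\mathbf C|\,m_j}{j(j+1)}\Big(\tfrac12+\langle\bs\Sigma\cdot\mathbf L+1\rangle\Big)\;.
\]
For real radial functions, \eqref{radial} implies
\begin{gather*}
(\chi\cdot J\eta)'=-\frac{2k}r\,\chi\cdot T\eta\;,\qquad
(\chi\cdot T\chi)'=2b\,\chi\cdot S\chi+2\Big(\lambda+\frac{\mu-\nu}r\Big)\chi\cdot T\eta\;,\\
(\eta\cdot T\eta)'=2b\,\eta\cdot S\eta+2\Big(\lambda-\frac{\mu+\nu}r\Big)\chi\cdot T\eta\;.
\end{gather*}
Bound states vanish at the origin and decay exponentially, so there are no boundary terms on integration. The first identity, integrated with weights $1$ and $r$, gives $\int\chi\cdot T\eta/r=0$ and $\int\chi\cdot J\eta=2k\int\chi\cdot T\eta$. The other two then give
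\[
I\equiv\int\chi\cdot S\chi=\int\eta\cdot S\eta=-\frac\lambda b\int\chi\cdot T\eta\;.
\]
For a normalized state, the Hellmann--Feynman theorem reads $\partial E/\partial b=2\int\chi\cdot\phi=-4kbI/(c\lambda)$. Also, $\langle\bs\Sigma\cdot\mathbf L+1\rangle$ equals $k(1-c^{-2})I$ in the Dirac case and $kI$ in the Pauli case. Eliminating $I$, we obtain
\begin{equation}\label{zeeman}
\Delta E=\frac{|\mathbf C|\,m_j}{j(j+1)}\Big[\frac12-\mathcal M\,\frac{\partial E}{\partial(b^2)}\Big]\;,\qquad
\mathcal M=\begin{cases}E&\text{(Dirac)}\\ m&\text{(Pauli)}\end{cases}
\end{equation}
The spectrum \eqref{quant} thus fixes the linear response to $\mathbf C$ at every value of $C_0$. Comparison with \eqref{fourth} also shows that $\kappa=\pm k$ labels the level which starts with orbital momentum $j\mp\frac12$.

\paragraph{The Strong-Field Limit}\quad We finally let $b\to\infty$ in the Dirac equation, with $E$ in a compact subinterval $K$ of $(-m,m)$. All estimates below are uniform on $K$. We define two angles in $(0,\pi)$ by
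\[
\nu+ia=\mu e^{i\vartheta}\;,\qquad\gamma+ia=ke^{i\vartheta_0}\;,
\]
so that $E=m\cos\vartheta$. In the variable $\tau=\zeta/(1-\zeta)$, and with $W$ now equal to $(t-t_2)^{2\gamma}w$, equation \eqref{G} reads
\begin{equation}\label{tau}
\frac{dW}{d\tau}=-G\Big[\frac{\Pi_1}\tau+\frac{\Pi_3}{1+\tau}+\frac{Y\,\Pi_4}{1+Y\tau}\Big]W\;,\qquad Y=\frac{\lambda^2}{s^2}\;.
\end{equation}
The arc of $|t|=s$ from $t_1$ to $s$ becomes the real interval $0\le\tau\le s/\lambda$. The components $(W_1,W_3)$ are coordinates on $V$.

Let $W$ be the power-series solution whose initial value is the second column of $G$ divided by $\Gamma(1+\gamma-\nu)$. This factor cancels the simple poles of the Frobenius coefficients at $\nu-\gamma=1,2,\dots$. Hence $W$ is analytic in $E$, $Y$ and $\tau$ for $|Y|,|\tau|<1$, and it is real for real arguments. At $Y=0$ the system is
\[
W_1'=-\frac{(\gamma-\nu)W_1}\tau+\frac{\mu W_3}{1+\tau}\;,\qquad
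W_3'=-\frac{\mu W_1}\tau-\frac{(\gamma+\nu)W_3}{1+\tau}\;.
\]
Comparing series coefficients and using $\mu^2-\nu^2=a^2$, we get
\[
W_3=k(1+\tau)\,\frac{{}_2F_1(1+\gamma+ia,\,1+\gamma-ia;\,1+\gamma-\nu;\,-\tau)}{\Gamma(1+\gamma-\nu)}\;.
\]
Gauss's connection formula at infinity \cite[\S15.8]{dlmf}, together with the equation for $W_3'$, gives
\begin{equation}\label{asym}
\begin{pmatrix}W_1\\W_3\end{pmatrix}=2k\,\tau^{-\gamma}\left[\operatorname{Re}\Big\{\mathcal A\,\tau^{ia}\begin{pmatrix}-e^{i\vartheta}\\1\end{pmatrix}\Big\}+O(\tau^{-1})\right],\qquad
\mathcal A=\frac{\Gamma(2ia)}{\Gamma(1+\gamma+ia)\,\Gamma(ia-\nu)}\ne0\;.
\end{equation}

The exponents at infinity are $-\gamma\pm ia$. For $\tau\ge\frac12$, a fundamental matrix at $Y=0$ is therefore $\tau^{-\gamma}$ times a bounded matrix with bounded inverse. Restoring $Y$ changes $W(\frac12)$ by $O(Y)$ and changes the coefficient matrix of \eqref{tau} by $O(Y)$. The interval has length $s/\lambda=Y^{-1/2}$. By Gronwall's inequality, \eqref{asym} remains valid at $\tau=s/\lambda$, with an error $O(1/b)$ inside the bracket.

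In particular $W\not\equiv0$ for large $b$. By \eqref{cross}, $K$ then contains no double level, so $W$ spans the solutions holomorphic at $t_1$. A solution of definite class is a multiple of a real one, so holomorphy at $t_1$ implies holomorphy at $t_2$. Thus $E$ is a level of class $\eps$ exactly when $(W_1,W_3)$ is parallel to $\omega_\eps$ at $\tau=s/\lambda$. The two determinants follow from \eqref{asym} and the identities
\begin{align*}
(k+\mu)e^{i\vartheta}+\gamma-\nu&=2k\cos\tfrac{\vartheta-\vartheta_0}2\;e^{i(\vartheta+\vartheta_0)/2}\;,\\
(\gamma+\nu)e^{i\vartheta}-k-\mu&=2ik\sin\tfrac{\vartheta+\vartheta_0}2\;e^{i(\vartheta+\vartheta_0)/2}\;.
\end{align*}
The trigonometric factors do not vanish. The phase of $\mathcal A\,\tau^{ia}e^{i(\vartheta+\vartheta_0)/2}$ at $\tau=s/\lambda$ is $\Theta+\frac\pi2+O(b^{-2})$, where
\begin{equation}\label{Theta}
\Theta(E,b)=a\ln\frac b\lambda-\frac{\vartheta-\vartheta_0}2+\arg\frac{\Gamma(1+2ia)}{\Gamma(1+\gamma+ia)\,\Gamma(1-\nu+ia)}\;,
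\end{equation}
with the argument chosen continuous in $E$. This proves the following law.

\medskip\noindent\emph{There are real continuous functions $r_\pm(E,b)=O(1/b)$ such that, for large $b$, the Dirac levels in $K$ are exactly the solutions of}
\begin{equation}\label{strong}
\sin\Theta=r_+\quad(\text{class }+)\;,\qquad\qquad\cos\Theta=r_-\quad(\text{class }-)\;.
\end{equation}

The phase $\Theta$ increases with $E$. Indeed, with $H(\nu)=(\nu+\frac12)/(\nu^2+a^2)$,
\[
\frac1a\frac{\partial\Theta}{\partial\nu}=H(\nu)+\sum_{l\ge1}\frac1{(l-\nu)^2+a^2}>0\;.
\]
The inequality follows by summing $H(\nu-l)-H(\nu-l+1)<1/[(l-\nu)^2+a^2]$ over $l\ge1$. Up to $O(1/b)$, the levels therefore follow the curves $\Theta\in\frac\pi2\mathbb Z$, which descend through $K$ as $b$ grows. The pattern repeats, with the two classes exchanged, under $b\to e^{\pi/(2Z\alpha)}\,b$.

By the intermediate value theorem, every energy in $(-m,m)$ is a level for an unbounded set of values of $C_0$. This holds for every $j$ and every $0<Z\alpha<1$, although all levels are positive at $C_0=0$. A descent towards the lower continuum is also known for hydrogen in a very strong magnetic field \cite{del}. For the electron, the regime $b\gg m$ lies far outside the bounds quoted in \cite{kz}, so \eqref{strong} is a statement about the one-particle operator rather than a laboratory prediction.

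\end{document}
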